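\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\e}{\mathrm{e}}
\let\d=\partial
\let\eps=\varepsilon
\let\phi=\varphi
\let\la=\langle
\let\ra=\rangle

\begin{document}

\title{The Total Variation Error of Finite Element Discretisation for
  the Stationary Distribution of the $\Phi^4_3$ Equation}
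\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The stationary distribution of the $\Phi^4_3$ equation is singular
  with respect to the Gaussian free field.  We prove that its finite
  element discretisation nevertheless converges in total variation
  norm, jointly in all degrees of freedom, and that for every coupling
  constant the error is of exact order $h^{1/2}$ in the mesh size.  In
  the same comparison the finite difference scheme is asymptotically
  singular.  For fractional powers $s\in(9/10,1]$ of the Laplacian we
  find a sharp threshold: the finite element error tends to zero if and
  only if $s>15/16$.
\end{abstract}

\noindent
\textbf{keywords:} singular SPDEs, finite element discretisation,
stationary distribution, total variation, $\Phi^4_3$ measure

\section*{Introduction}

The subject of this article is the renormalised stochastic partial
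differential equation (SPDE)
\begin{equation}\label{E:SPDE}
  \d_t u = -(1-\Delta)^s u - \lambda u^3 - (r-\infty)\,u + \sqrt2\,\d_t w
\end{equation}
on the torus $\T=(\R/\Z)^3$.  Here $\d_t w$ is space-time white noise,
$\lambda>0$ and $r\in\R$ are arbitrary, and the symbol $\infty$ stands
for a divergent counterterm.  The case of main interest is $s=1$, where
the stationary distribution $\mu$ is the $\Phi^4_3$ measure.

A sampling method based on \eqref{E:SPDE} draws from the stationary
distribution $\mu_n$ of a discretised equation, and one would like to
know whether any test can tell these samples from projected samples
of~$\mu$.  For SPDEs on an interval, \citet{Voss} proved that the total
variation distance between the two is $O(h)$ for linear finite elements
of mesh size~$h$, and left higher-dimensional domains open.  His proof
compares densities with respect to the stationary distribution of the
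linear equation.  In three dimensions $\mu$ has no such density
\citep{BG}, so it is not clear that the distance should tend to zero at
all.

We show that it does, and we find its exact order.  Let $h=2^{-n}$ and
let $\Pi_n$ be the Ritz projection onto the finite element space; in the
setting of \citet{Voss} the Ritz projection is nodal interpolation.  For
$s=1$ and large $n$ we prove
\begin{equation*}
  c\,h^{1/2}\le\bigl\|\mu\circ\Pi_n^{-1}-\mu_n\bigr\|_\TV\le C\,h^{1/2},
\end{equation*}
and we identify the leading term.  The comparison involves all $h^{-3}$
degrees of freedom, and it separates schemes which weak convergence
cannot separate: the usual finite difference scheme has the same weak
limit, but its distance from $\mu\circ\Pi_n^{-1}$ tends to the maximal
value.  For $9/10<s\le1$ the finite element error has exact order
$h^{8s-15/2}$ if $s\ge15/16$, and it tends to the maximal value if
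$s<15/16$.

The exponents have a simple heuristic explanation.  On one mesh cell the
non-linearity has strength $g=h^{4s-3}$, and errors from the $h^{-3}$
cells add up like independent random variables.  An error of first order
in $g$ would contribute $gh^{-3/2}$, which diverges.  Galerkin
orthogonality removes this term exactly and leaves $g^2h^{-3/2}$.

Convergence of finite difference schemes for the $\Phi^4_3$ equation, in
spaces of distributions, is due to \citet{HM} and \citet{ZZ}; for weak
convergence of the stationary distributions at every coupling see
\citet{HS}.  Position-dependent counterterms for finite elements were
proposed, and tested numerically, by \citet{Brower}.  The total variation
estimates known to us concern targets which have a density with respect
to a Gaussian measure.  Besides \citet{Voss}, these include
\citet{Brehier} for time discretisation and \citet{Frank}, who sums
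total variation errors over scales for the $\Phi^4_2$ measure.
Fractional $\Phi^4_3$ measures were obtained by a compactness argument
in \citet{DGR}.

Our proof uses several ideas from constructive field theory.  We expand
the flow equation of \citet{Pol} in Wick-ordered form \citep{Wie}.  The
use of a high-order expansion on a region of small fields goes back at
least to \citet{Benfatto}.  The Girsanov transformation in the scale
parameter follows \citet{BG}, and approximate solutions of the flow
equation are used in a related way by \citet{GM}.  What keeps the
argument short is that large fields need not be followed from one scale
to the next.  At each scale we bound them afresh, by one integration by
parts for the truncated effective potential.

We consider only uniform dyadic meshes on a fixed torus, and we do not
discretise time.  The condition $s>9/10$ ensures that the two
counterterms of the case $s=1$ suffice.  For $s<1$ we construct $\mu$ as
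the weak limit of the $\mu_n$ and do not discuss the limiting dynamics.

Section~\ref{S:FE} introduces the discretisation and
section~\ref{S:flow} constructs the effective potentials.  These are used
in section~\ref{S:limit} to describe~$\mu$.  The main result is stated
and proved in section~\ref{S:result}, and section~\ref{S:examples}
compares finite elements and finite differences for $s=1$.

\section{Finite Element Approximation}\label{S:FE}

Throughout, $9/10<s\le1$ and
\begin{equation*}
  \gamma=\tfrac32-s,\qquad \kappa=4s-3=3-4\gamma,\qquad
  \alpha=2\kappa-\tfrac32,\qquad \theta=3\kappa-2s .
\end{equation*}
These exponents satisfy
\begin{equation}\label{E:exponents}
  \tfrac12\le\gamma<\tfrac35<\kappa\le1,\qquad 0<\theta\le\kappa,\qquad
  \alpha<\theta\le\alpha+\gamma,\qquad 2\alpha\le\theta .
\end{equation}
Constants $c,C>0$ may depend on $s,\lambda,r$ and on the orders $p,q,K$
appearing below, but never on a mesh level.  The total variation distance
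is the $L^1$-distance of densities, so its maximal value is~$2$.

Let $a(u,v)=\la u,(1-\Delta)^sv\ra$ and $\omega(k)=(1+4\pi^2|k|^2)^s$.
The kernel $G$ of $(1-\Delta)^{-s}$ satisfies $|\nabla^pG(z)|\le
C|z|^{-2\gamma-p}$.  Put $h_n=2^{-n}$, $g_n=h_n^\kappa$ and
$I_n=h_n\Z^3/\Z^3$.  The planes $x_a\in h_n\Z$ and $x_a-x_b\in h_n\Z$ cut
each grid cube into six tetrahedra.  Let $E_n$ be the space of continuous
functions on $\T$ which are affine on each tetrahedron; then
$E_n\subset E_{n+1}$.  The hat functions $\phi_i$, $i\in I_n$, are scaled
and periodised translates of
$\phi(x)=\int_0^1 1_{[0,1]^3}(x+(t,t,t))\,dt$, and
\begin{equation}\label{E:hat}
  \hat\phi(\xi)=\prod_{a=1}^4\frac{\sin(\xi_a/2)}{\xi_a/2},
  \qquad \xi_4=\xi_1+\xi_2+\xi_3 .
\end{equation}

The stiffness and mass matrices are $A^{(n)}_{ii'}=a(\phi_i,\phi_{i'})$
and $M_{ii'}=\la\phi_i,\phi_{i'}\ra$.  Let $\nu_n$ be the Gaussian
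measure on $E_n$ with density proportional to $\e^{-a(u,u)/2}$, let
$C_n(x,y)$ be its covariance function, and put $C_\infty=G$.  Powers of
kernels are always taken pointwise.  The Ritz projection $\Pi_n$ is the
$a$-orthogonal projection onto~$E_n$.  Thus $\Gamma_j=C_j-C_{j-1}$ is the
covariance of the standard Gaussian measure on the $a$-orthogonal
complement of $E_{j-1}$ in~$E_j$.

For a probability measure $\sigma$ on $\T$ define
\begin{equation}\label{E:V}
\begin{split}
  V_n(u)&=\int\Bigl(\frac\lambda4u^4+\frac12r_nu^2\Bigr)d\sigma
    +\frac12\int u^2\,(d\sigma-dx),\\
  r_n(x)&=r-3\lambda C_n(x,x)+6\lambda^2\int C_n(x,y)^3\,\sigma(dy).
\end{split}
\end{equation}

\begin{definition}
  Let $\sigma$ be Lebesgue measure.  The \emph{finite element scheme}
  for \eqref{E:SPDE} is the equation
  \begin{equation}\label{E:FE}
    M\,du_t=-A^{(n)}u_t\,dt-\nabla V_n(u_t)\,dt+\sqrt2\,M^{1/2}\,dw_t
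  \end{equation}
  for the nodal values, where $w$ is a standard Brownian motion in
  $\R^{I_n}$.
\end{definition}

This is a preconditioned Langevin equation with a coercive polynomial
potential.  Its stationary distribution is
$d\mu_n\propto\e^{-V_n}\,d\nu_n$.

For $s=1$ we also use the quadrature rule
$\sigma=\sigma_n=h_n^3\sum_{i\in I_n}\delta_i$, and we write $\mu_n^\lat$
for the resulting measure.  On $E_n$ we have
$\int|\nabla u|^2=h_n\sum(u(i)-u(i'))^2$, where the sum is over the edges
of the cubic grid.  Hence $\mu_n^\lat$ is the usual nearest-neighbour
lattice $\Phi^4_3$ measure, the stationary distribution of the finite
difference scheme.  The customary choices of lattice counterterms differ
from \eqref{E:V} by convergent sequences.  This only reparametrises $r$,
since our proofs for $\mu_n^\lat$ are unchanged if $r$ is replaced by
$r+o(1)$.

Write $\rho_j(z)=(1+|z|/h_j)^{-1}$, where $|z|$ is the distance to $0$
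in~$\T$.

\begin{lemma}\label{L:kernels}
  For $j\ge1$ we have
  $|A^{(j)}_{ii'}|\le Ch_j^{2\gamma}\rho_j(i-i')^{3+2s}$ and
  \begin{equation*}
    |C_j(x,y)|\le Ch_j^{-2\gamma}\rho_j(x-y)^{2\gamma},\qquad
    |\Gamma_j(x,y)|\le Ch_j^{-2\gamma}\rho_j(x-y)^3 .
  \end{equation*}
  The last bound also holds for $G-C_j$ when $|x-y|\ge h_j$.
  Furthermore, $\|\Pi_{j-1}u\|_\infty\le Cj\|u\|_\infty$ for $u\in E_j$.
\end{lemma}

\begin{proof}
  Let $h=h_j$.  Call a smooth function $f$ on $\R^3$, or on
  $(\R/2^j\Z)^3$, a symbol of order $b\in[0,2]$ if
  $|\nabla^pf(k)|\le C_p(1+|k|)^{b-p}$ for all~$p$.  Then
  \begin{equation}\label{E:symbol}
    \Bigl|\sum_kf(k)\e^{2\pi\mathrm{i}k\cdot z}\Bigr|\le C|z|^{-3-b}
  \end{equation}
  for $z\ne0$, with $z\in I_j$ in the periodic case.  Indeed, summation
  by parts bounds the contribution of a smooth dyadic block $|k|\sim2^l$
  by $C2^{(3+b)l}(1+2^l|z|)^{-6}$.

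  The matrices $A^{(j)}$ and $(C_j(i,i'))$ are sums as in
  \eqref{E:symbol} over $k$ modulo $2^j$, with $z=i-i'$ and with
  $f=h^6\omega_j$ and $f=1/\omega_j$, respectively, where
  \begin{equation*}
    \omega_j(k)=\sum_{l\in\Z^3}\omega(k+l/h)\,\hat\phi\bigl(2\pi(hk+l)\bigr)^2 .
  \end{equation*}
  Let $hk\in[-\frac12,\frac12]^3$.  Since
  $\omega(k+l/h)\ge\omega(k)$ and $M\ge ch^3$, we have
  $\omega_j\ge c\,\omega$.  By \eqref{E:hat}, the terms with $l\ne0$ add
  up to $h^{-2s}f_h(hk)$, where $f_h$ vanishes to fourth order at~$0$.
  All derivatives of $f_h$ are bounded uniformly in $h$, because
  $\sum_l|l|^2\prod_{a=1}^4(1+|l_a|)^{-2}<\infty$.  Using also
  $\hat\phi(\xi)=1+O(|\xi|^2)$ and $s\le1$ we get
  \begin{equation*}
    |\nabla^p(\omega_j-\omega)(k)|\le Ch^{2s}(1+|k|)^{4s-p}.
  \end{equation*}
  So $\omega_j$ is a symbol of order $2s$, which gives the bound on
  $A^{(j)}$.  Also $|C_j|\le\sum_k1/\omega_j(k)\le Ch^{-2\gamma}$.

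  Let $\chi$ be smooth, supported in $(-\frac12,\frac12)^3$ and equal to
  $1$ near~$0$.  Then $1/\omega_j-\chi(h\,\cdot)/\omega$, extended
  periodically, and $(1-\chi(h\,\cdot))/\omega$ are both $h^{2s}$ times a
  symbol of order~$0$.  Hence $|C_j-G|\le Ch^{2s}|x-y|^{-3}$ at distinct
  nodes.  The kernel $C_j$ is its own nodal interpolant in each variable,
  and for $|x-y|\ge8h$ the interpolation error of $G$ is at most
  $Ch^2|x-y|^{-2\gamma-2}\le Ch^{2s}|x-y|^{-3}$.  The bounds on $G-C_j$,
  $C_j$ and $\Gamma_j$ follow.

  Finally, the nodal vector of $u-\Pi_{j-1}u$ is $\Gamma_jA^{(j)}u$.  The
  absolute row sums of these two matrices are at most $Cjh^{-2\gamma}$
  and $Ch^{2\gamma}$.
\end{proof}

\section{The Effective Potential}\label{S:flow}

We interpolate between the mesh levels.  Under $\P$, let $W_0\sim\nu_0$
and let $W_t-W_{j-1}$, $t\in[j-1,j]$, be independent Brownian motions in
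$E_j$ with covariances $\Gamma_j$.  Then $W_t$ has covariance
$C_t=C_{j-1}+(t-j+1)\Gamma_j$.  Moreover $W_n\sim\nu_n$, and
$\Pi_nW_t=W_n$ for $t\ge n$.  Let $(\CF_t)$ be the filtration of~$W$.
This section constructs a polynomial approximation to
$-\log\E(\e^{-V_N(W_N)}\mid W_t)$.

On $E_j$ we use the coordinates $\psi_i=h_j^\gamma u(i)$, with
$\d_i=\d/\d\psi_i$.  For a polynomial $P$ on $E_j$, let $|P|_j$ be
$h_j^3$ times the sum of the absolute values of its coefficients in these
coordinates.  Every value of $u\in E_j$ is a convex combination of nodal
values.  So if $P$ is an even polynomial on $E_l$ with $P(0)=0$, its
restriction to $E_j$ satisfies
\begin{equation}\label{E:restrict}
  |P|_j\le(h_j/h_l)^{3-2\gamma}|P|_l=(h_j/h_l)^{2s}|P|_l,\qquad j\le l .
\end{equation}
For $t\in[j-1,j]$ put
\begin{equation*}
  \Delta_{C_t}=h_j^{2\gamma}\sum_{i,i'}C_t(i,i')\,\d_i\d_{i'},\qquad
  \Gamma_j(P,Q)=h_j^{2\gamma}\sum_{i,i'}\Gamma_j(i,i')\,\d_iP\,\d_{i'}Q,
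\end{equation*}
and define $\Delta_{\Gamma_j}$ in the same way as $\Delta_{C_t}$.  The
Wick ordering of $P$ is $[P]_t=\e^{-\Delta_{C_t}/2}P$.  It satisfies
$(\d_t+\frac12\Delta_{\Gamma_j})[P]_t=0$, and at $t=j-1$ it commutes with
restriction to~$E_{j-1}$.  Let $B_t(P,Q)$ be the polynomial
$\e^{\Delta_{C_t}/2}\,\Gamma_j([P]_t,[Q]_t)$ with its constant term
removed.

Suppose that $P$ and $Q$ have bounded degree and are invariant under
translations by $I_{j-1}$, a subgroup of index $8$ in~$I_j$.  Then the
absolute coefficient sum of each $\d_iP$ is at most $C|P|_j$.  By
lemma~\ref{L:kernels}, the matrix $h_j^{2\gamma}C_t$ has bounded entries
and $h_j^{2\gamma}\Gamma_j$ has absolute row sums at most~$Cj$.
Therefore
\begin{equation}\label{E:bilinear}
  |[P]_t|_j\le C|P|_j,\qquad
  |\Gamma_j(P,Q)|_j+|B_t(P,Q)|_j\le Cj\,|P|_j|Q|_j .
\end{equation}

\begin{definition}\label{D:flow}
  Let $1\le N\le\infty$.  Let $\sigma$ be Lebesgue measure or, if $s=1$
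  and $N<\infty$, possibly~$\sigma_N$.  The \emph{flow with horizon $N$}
  consists of the following polynomials on $E_j$, for $t\in[j-1,j]$ and
  $j\le N$:
  \begin{align*}
    P^1_t&=P^1=\frac\lambda4\int u^4\,d\sigma,\\
    P^2_t&=\frac r2\int u^2\,d\sigma+\frac12\int u^2\,(d\sigma-dx)
      +3\lambda^2\iint C_t^3\,u_x^2\,d\sigma\,d\sigma-\lambda^2T_{t,N},\\
    P^q_t&=-\frac12\int_t^N\sum_{q'+q''=q}
      B_{t'}\bigl(P^{q'}_{t'},P^{q''}_{t'}\bigr)\Big|_{E_j}\,dt',\qquad q\ge3.
  \end{align*}
  Here $u_x=u(x)$, kernels are evaluated at $(x,y)$, and
  \begin{multline}\label{E:T}
    T_{t,N}=\iint\Bigl(\tfrac12(C_N-C_t)\,u_x^3u_y^3
      +\tfrac94(C_N^2-C_t^2)\,u_x^2u_y^2\\
      -\tfrac32(C_N^3-C_t^3)(u_x-u_y)^2\Bigr)\,\sigma(dx)\,\sigma(dy).
  \end{multline}
  Where necessary, we indicate the horizon by a superscript.
\end{definition}

The polynomial $P^q_t$ is even, vanishes at $0$ and has degree at most
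$2q+2$.  It is invariant under $I_{j-1}$, and under $I_j$ if $t=j$.  The
next lemma also shows that the integrals converge for $N=\infty$.  All
constants below are uniform in $N$ and~$\sigma$.

\begin{lemma}\label{L:flow}
  For $t\in[j-1,j]$ and $q\ge1$ the following statements hold:
  \begin{enumerate}
  \item $|P^1|_j\le Cg_j$ and $|P^q_t|_j\le Cj^Cg_j^q$.
  \item For Lebesgue measure and $j\le n$,
    $|P^{q,\infty}_t-P^{q,n}_t|_j\le Cn^Cg_j^q(h_n/h_j)^\theta$.
  \item For either choice of $\sigma$, $P^{q,N}_t\to P^{q,\infty}_t$ as
    $N\to\infty$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A product of $p$ point values of $u$ has norm $h_j^{3-p\gamma}$.  This
  gives the bound on~$P^1$.  Since $\iint|C_t|^3\le Cjh_j^{3-6\gamma}$
  and $h_j^{2s}\le g_j^2$, the first three terms of $P^2_t$ have norm at
  most $Cjg_j^2$.

  In \eqref{E:T} write $C_N^p-C_t^p=\int_t^N\d_{t'}C_{t'}^p\,dt'$.  For
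  $t'\in(l-1,l)$, lemma~\ref{L:kernels} gives
  $|\d_{t'}C_{t'}^p|\le Ch_l^{-2p\gamma}\rho_l^{3+2(p-1)\gamma}$.  As
  $l\le N$, integrals of powers of $\rho_l$ with respect to $\sigma_N$
  are comparable to Lebesgue integrals.  The hat functions are Lipschitz,
  so that
  \begin{equation*}
    |(u_x-u_y)^2|_j\le Ch_j^{3-2\gamma}\min(1,|x-y|/h_j)^2
    \le Cg_j|x-y|^{2\gamma}.
  \end{equation*}
  Thus level $l\ge j$ contributes at most
  $Clh_l^{3-2\gamma}h_j^{3-6\gamma}\le Clg_jg_l$ to the norm of the first
  term in \eqref{E:T}, and at most $Cg_jg_l$ to each of the other two.
  Summing over $l$ proves statement~1 for $q=2$.  It also proves
  statement~2 for $q=2$, since
  \begin{equation}\label{E:diff2}
    P^{1,\infty}-P^{1,n}=0,\qquad
    P^{2,\infty}_t-P^{2,n}_t=-\lambda^2T_{n,\infty}.
  \end{equation}

  For $q\ge3$ we use induction.  By \eqref{E:restrict} and
  \eqref{E:bilinear}, level $l$ contributes at most
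  \begin{equation*}
    Cl^C(h_j/h_l)^{2s}g_l^q\le Cl^Cg_j^q(h_l/h_j)^\theta
  \end{equation*}
  to $|P^q_t|_j$.  This is summable and gives statement~1.  For
  statement~2, apply this bound to the levels $l>n$.  For $l\le n$,
  bilinearity and the induction hypothesis give an additional factor
  $Cn^C(h_n/h_l)^\theta$, and the claim follows by summation.

  For statement~3, the contribution of each fixed level converges: for
  $q\le2$ by convergence of Riemann sums of continuous functions, and for
  $q\ge3$ by induction.  The bounds above allow us to use dominated
  convergence.
\end{proof}

Fix an order $K$ so large that $L=\kappa K/25-4\ge1$, and define
\begin{equation*}
  U_t=\sum_{q=1}^K[P^q_t]_t .
\end{equation*}
For finite $N$ we have $U_N=V_N$ up to a constant.  We use $U_t$ on the
cube $\Lambda_j$, where
\begin{equation*}
  \Lambda_j=\{u\in E_j:\|\psi\|_\infty\le b_j\},\qquad
  b_j=g_j^{-12/25},\qquad \beta_j=g_j^{-23/50}.
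\end{equation*}
The radius $b_j$ is chosen so that $g_jb_j^2=g_j^{1/25}$ is small.  The
smaller radius $\beta_j$ will bound typical fields.

\begin{lemma}\label{L:Polchinski}
  For $t\in(j-1,j)$ there is a number $e_t$ such that
  \begin{equation*}
    \bigl(\d_t+\tfrac12\Delta_{\Gamma_j}\bigr)U_t
    =\tfrac12\Gamma_j(U_t,U_t)+e_t+R_t,\qquad
    \sup_{\Lambda_j}|R_t|\le Ch_j^L .
  \end{equation*}
\end{lemma}

\begin{proof}
  The product formula for Wick powers gives
  \begin{equation*}
    B_t(P^1,P^1)=\lambda^2\iint\Gamma_j\,
      \bigl(u_x^3u_y^3+9C_tu_x^2u_y^2+18C_t^2u_xu_y\bigr)\,d\sigma\,d\sigma,
  \end{equation*}
  and by the symmetry of the kernels this equals $2\d_tP^2_t$.  Hence
  $\d_tP^q_t=\frac12\sum_{q'+q''=q}B_t(P^{q'}_t,P^{q''}_t)$ for all~$q$.
  The identity follows, where $R_t$ is the sum of
  $-\frac12\Gamma_j([P^{q'}_t]_t,[P^{q''}_t]_t)$ over $q',q''\le K$ with
  $q=q'+q''>K$.  On $\Lambda_j$ each of these terms is bounded by
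  $Cj^Ch_j^{-3}g_j^qb_j^{2q+2}\le Ch_j^{-4}g_j^{K/25}$.
\end{proof}

Let $\eta_j$ be the probability measure on $E_j$ given by
$d\eta_j\propto1_{\Lambda_j}\e^{-U_j}\,d\nu_j$.  The following lemma
shows that $\eta_j$ stays far from the boundary of the cube.  It is the
only estimate which uses the sign of~$\lambda$.

\begin{lemma}\label{L:large}
  For every $p$ we have $\eta_j(\|\psi\|_\infty>\beta_j)\le Ch_j^p$.  The
  same bound holds for $\mu_j$ and $\mu_j^\lat$.
\end{lemma}

\begin{proof}
  We may assume that $j$ is large, and we drop the index $j$ from
  $h,g,b,\rho$.  Let $\ell=g^{-5/18}$ and $w_i=\exp(-|i|/(h\ell))$, so
  that $\sum_iw_i\le C\ell^3$.  Define
  \begin{equation*}
    \Xi=\sum_iw_i\psi_i\d_i,\qquad
    H_z=g\sum_iw_i\psi_{i+z}^4\quad(z\in I_j).
  \end{equation*}
  We write $\bar H$ for a convex combination of the $H_z$ whose weights
  do not depend on $\psi$; it may change from line to line.  For
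  $\eps>0$,
  \begin{equation}\label{E:Young}
    g^{1/2}\sum_iw_i|\psi_i\psi_{i+z}|\le\eps(H_0+H_z)+C\ell^3/\eps .
  \end{equation}
  The Lebesgue density of $\eta_j$ on $\Lambda_j$ is proportional to
  $\e^{-S}$, where $S=\frac12a(u,u)+P^1+F$ and $F=U_j-P^1$.  We bound
  $\Xi S$ from below, term by term.

  First, with $\tilde A=h^{-2\gamma}A^{(j)}$,
  \begin{equation*}
    \Xi\,\tfrac12a(u,u)=\sum_{i,i'}\tilde A_{ii'}\sqrt{w_iw_{i'}}\,\psi_i\psi_{i'}
    +\frac12\sum_{i,i'}\tilde A_{ii'}\bigl(\sqrt{w_i}-\sqrt{w_{i'}}\bigr)^2\psi_i\psi_{i'} .
  \end{equation*}
  The first sum is non-negative.  In the second sum we use
  $(\sqrt{w_i}-\sqrt{w_{i+z}})^2\le\min(1,|z|/(h\ell))^2(w_i+w_{i+z})$.
  Since $2s>9/5$,
  \begin{equation*}
    \sum_z\rho(z)^{3+2s}\min\bigl(1,|z|/(h\ell)\bigr)^2\le C\ell^{-9/5}=Cg^{1/2}.
  \end{equation*}
  By \eqref{E:Young}, therefore,
  $\Xi\frac12a(u,u)\ge-C\eps\bar H-C\ell^3/\eps$.

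  Secondly, $\Xi P^1=\lambda\int u^3\sum_iw_iu(i)\phi_i\,d\sigma$.
  Neighbouring weights have ratio $1+O(1/\ell)$, so this differs from
  $\lambda\sum_iw_i\int\phi_iu^4\,d\sigma$ by at most $CH_0/\ell$.
  Moreover $\int\phi_iu^4\,d\sigma\ge ch^3u(i)^4$.  For Lebesgue measure
  this holds because $h^{-3}\int\phi_iu^4\,dx$ is a fixed, positive
  definite quartic form in the nodal values around~$i$.  For $\sigma_N$
  the form depends only on $N-j$ and converges to the previous one as
  $N-j\to\infty$; for bounded $N-j$ the atom at $i$ suffices.  Thus
  $\Xi P^1\ge cH_0$.

  Thirdly, let $F_p$ be the part of $F$ of degree~$p$.  By
  lemma~\ref{L:flow}, $|F_2|_j\le Cg$.  For $p\ge4$ only orders
  $q\ge\max(2,p/2-1)$ contribute, so that
  $|F_p|_j\,b^{p-4}\le Cj^Cg^{1+1/25}$.  The polynomial $\psi_i\d_iF_p$
  is the translate by $i$ of $\psi_0\d_0F_p$, which has absolute
  coefficient sum $p|F_p|_j$.  For $p=2$ we apply \eqref{E:Young}.  For
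  $p\ge4$ we bound all but four factors of each monomial by $b$, and the
  product of the remaining four by the mean of their fourth powers.  This
  gives
  $|\Xi F|\le C(\eps+j^Cg^{1/25})\bar H+C\ell^3/\eps$ on~$\Lambda_j$.

  Choosing $\eps$ small, we obtain $\Xi S\ge2cH_0-c\bar H-C\ell^3$ on
  $\Lambda_j$ for some $c>0$.  The vector field $\Xi$ points out of the
  cube, so the integral of $\operatorname{div}(H_0^p\e^{-S}\,\Xi)$ over
  $\Lambda_j$ is non-negative.  Since $\Xi H_0\le4H_0$, this shows
  \begin{equation*}
    \E_{\eta_j}(H_0^p\,\Xi S)\le(C\ell^3+4p)\,\E_{\eta_j}H_0^p .
  \end{equation*}
  All $H_z$ have the same distribution, so H\"older's inequality gives
  $\E_{\eta_j}(H_0^p\bar H)\le\E_{\eta_j}H_0^{p+1}$.  Hence
  $\E_{\eta_j}H_0^{p+1}\le C\ell^3\,\E_{\eta_j}H_0^p$ for each integer
  $p\ge0$, and
  \begin{equation*}
    \E_{\eta_j}\psi_0^{4p}\le C(\ell^3/g)^p=Cg^{-11p/6}.
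  \end{equation*}
  By Markov's inequality,
  $\eta_j(\|\psi\|_\infty>\beta_j)\le Ch^{-3}g^{p/150}$, and $p$ is
  arbitrary.  For $\mu_j$ and $\mu_j^\lat$ we take $N=j$.  Then $F$ is
  quadratic, and the same argument applies on all of~$E_j$.
\end{proof}

\section{The Infinite-Dimensional Distribution}\label{S:limit}

Fix a flow with horizon $N$, and write
$\CE(X)=\exp(X-\frac12\la X\ra)$ for the stochastic exponential.  For an
integer $m\le N$ let $\Q_m$ be the measure on paths whose density with
respect to $\P$ on $\CF_t$, for finite $t\in[m,N]$, is
\begin{equation}\label{E:Q}
  \frac{d\eta_m}{d\nu_m}(W_m)\;
  \CE\Bigl(-\int_m^\cdot1_{\Lambda_{\lceil t'\rceil}}(W_{t'})\,
    \nabla U_{t'}(W_{t'})\cdot dW_{t'}\Bigr)_t .
\end{equation}
The integrand is bounded on bounded time intervals, and for $N=\infty$ we
use Kolmogorov's extension theorem.  By Girsanov's theorem, under $\Q_m$
we can write $W_t=\hat W_t+Y_t$ for $t\ge m$.  Here $\hat W_m\sim\nu_m$
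is an auxiliary independent variable, $\hat W$ has the distribution which
$W$ has under $\P$, and
\begin{equation}\label{E:drift}
  \dot Y_t(x)=-1_{\Lambda_j}(W_t)\,h_j^\gamma\sum_i\Gamma_j(x,i)\,\d_iU_t(W_t),
  \qquad j=\lceil t\rceil .
\end{equation}
Let $\tau=m$ if $h_m^\gamma\|W_m\|_\infty>\beta_m$.  Otherwise let $\tau$
be the infimum of the times $t>m$ with
$h_j^\gamma\|\hat W_t\|_\infty>j$, where $j=\lceil t\rceil$ and
$\inf\emptyset=\infty$.

\begin{lemma}\label{L:forward}
  For every $p$ we have $\Q_m(\tau<\infty)\le Ch_m^p$.  If $m$ is large,
  $m<t<\tau$ and $j=\lceil t\rceil$, then
  \begin{equation*}
    \|Y_t\|_\infty\le3h_m^{-\gamma}\beta_m,\quad
    h_j^\gamma\|W_t\|_\infty\le j+3\beta_m\le b_j,\quad
    \|\dot Y_t\|_\infty\le Cj^Ch_j^{\kappa-\gamma}\beta_m^3 .
  \end{equation*}
\end{lemma}

\begin{proof}
  On $[j-1,j]$ the nodal values of $h_j^\gamma\hat W$ are Gaussian
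  martingales of bounded variance.  With lemma~\ref{L:large} this gives
  $\Q_m(\tau<\infty)\le Ch_m^p+C\sum_{j>m}8^j\e^{-cj^2}\le Ch_m^p$.

  If $\tau>m$, then $\|Y_m\|_\infty\le2h_m^{-\gamma}\beta_m$.  As long as
  the first of the three bounds holds, so does the second.  On
  $\Lambda_j$, lemma~\ref{L:flow} and $g_jb_j^2\le1$ give
  $|\d_iU_t|\le Cj^Cg_j(1+\|\psi\|_\infty)^3$, and the third bound
  follows from \eqref{E:drift}.  Since $\kappa>\gamma$, the sum of the
  third bound over $j>m$ is at most
  $Cm^Cg_m\beta_m^2\cdot h_m^{-\gamma}\beta_m=o(h_m^{-\gamma}\beta_m)$.
  By continuity, the first bound holds up to time~$\tau$.
\end{proof}

The next proposition says that the starting level hardly matters.

\begin{proposition}\label{P:step}
  For $m\le n\le N$ we have $\|\Q_m-\Q_n\|_\TV\le Ch_m^L$.
\end{proposition}

\begin{proof}
  It suffices to show $\|\Q_{j-1}-\Q_j\|_\TV\le Ch_j^L$ for large~$j$.
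  The two measures have the same conditional distribution given $\CF_j$,
  so we can compare them on~$\CF_j$.  Consider the event
  \begin{equation*}
    \Omega_j=\bigl\{W_{j-1}\in\Lambda_{j-1},\;
      W_t\in\Lambda_j\text{ for all }t\in[j-1,j]\bigr\}.
  \end{equation*}
  Lemma~\ref{L:forward} gives $\Q_{j-1}(\Omega_j^c)\le Ch_j^L$.

  The density of $\Q_j$ on $\CF_j$ depends only on~$W_j$.  The Brownian
  bridge $W_t-W_{j-1}-(t-j+1)(W_j-W_{j-1})$ is independent of $W_j$ under
  $\P$, and therefore keeps its distribution under~$\Q_j$.  Outside an
  event of $\Q_j$-probability $Ch_j^L$, this bridge is bounded by
  $jh_j^{-\gamma}$ and, by lemma~\ref{L:large},
  $\|W_j\|_\infty\le\beta_jh_j^{-\gamma}$.  In that case
  lemma~\ref{L:kernels} gives
  $\|W_{j-1}\|_\infty\le Cj\beta_jh_j^{-\gamma}$.  As
  $j\beta_j=o(b_j)$, we conclude that $\Q_j(\Omega_j^c)\le Ch_j^L$.

  By It\^o's formula and lemma~\ref{L:Polchinski},
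  \begin{multline*}
    U_j(W_j)-U_{j-1}(W_{j-1})\\
    =\int_{j-1}^j\nabla U_t(W_t)\cdot dW_t
     +\int_{j-1}^j\bigl(\tfrac12\Gamma_j(U_t,U_t)+e_t+R_t\bigr)(W_t)\,dt .
  \end{multline*}
  Comparing with \eqref{E:Q}, we see that on $\Omega_j$ the ratio of the
  densities of $\Q_{j-1}$ and $\Q_j$ is a constant times
  $\exp\int_{j-1}^jR_t(W_t)\,dt=1+O(h_j^L)$.  Both measures give
  $\Omega_j$ probability $1-O(h_j^L)$, so the constant is $1+O(h_j^L)$ as
  well.  The claim follows.
\end{proof}

In particular, the measures $\Q^\infty_m$ converge in total variation to
a measure $\Q$, and $\|\Q-\Q^\infty_m\|_\TV\le Ch_m^L$.  Since $\Pi_n$ is
not continuous on the spaces where $\mu$ lives, we also have to explain
how it acts on samples of~$\mu$.

\begin{proposition}\label{P:limit}
  The sequence $W_j$ converges in $H^{-1}(\T)$, $\Q$-almost surely.  The
  distribution $\mu$ of its limit has the following properties:
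  \begin{enumerate}
  \item $\mu_N\to\mu$ weakly on $H^{-1}$, and for $s=1$ also
    $\mu_N^\lat\to\mu$.  In particular, $\mu$ does not depend on~$K$.
  \item The limit $\Pi_nu=\lim_{\eps\downarrow0}\Pi_n\e^{\eps\Delta}u$
    exists in $\mu$-probability, and $\mu\circ\Pi_n^{-1}$ is the
    distribution of $W_n$ under~$\Q$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The martingale $\hat W_j$ converges in $H^{-1}$, almost surely and in
  mean square, because $\sum_k(1+|k|)^{-2-2s}<\infty$.  On
  $\{\tau=\infty\}$, lemma~\ref{L:forward} shows that $Y_j$ converges
  uniformly.  So $W_j$ converges with $\Q^\infty_m$-probability
  $1-O(h_m)$, and letting $m\to\infty$ proves the first claim.

  Let $\pi_n$ be the distribution of $W_n$ under $\Q$, and let
  $n\le m\le N$.  By lemma~\ref{L:large} and proposition~\ref{P:step},
  the distribution of $W_N$ under $\Q^N_m$ is within $Ch_m^L$ of~$\mu_N$.
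  Consequently
  \begin{equation*}
    \|\mu_N\circ\Pi_n^{-1}-\pi_n\|_\TV
    \le\|\eta^N_m-\eta^\infty_m\|_\TV+Ch_m^L .
  \end{equation*}
  Let $N\to\infty$, using statement~3 of lemma~\ref{L:flow}, and then
  $m\to\infty$.  This shows $\mu_N\circ\Pi_n^{-1}\to\pi_n$.  The bounds
  of lemma~\ref{L:forward} are uniform in $N$, so for every $\eps>0$ and
  all large $m$ we also have
  \begin{equation*}
    \limsup_{n\to\infty}\,\sup_{N\ge n}\,
    \mu_N\bigl(\|u-\Pi_nu\|_{H^{-1}}>\eps\bigr)\le Ch_m^L .
  \end{equation*}
  Thus the left-hand side is zero.  Since $\pi_n\to\mu$ weakly, it
  follows that $\mu_N\to\mu$.  The same argument applies
  to~$\mu_N^\lat$.

  For the second statement let $v\in E_n$, and work under $\Q^\infty_m$
  with $m\ge n$.  For $j\ge m$ we have $a(\hat W_j,v)=a(\hat W_m,v)$, and
  $\E\,a(\hat W_j,f)^2\le a(f,f)$ for all $f\in H^s$.  Taking
  $f=\e^{\eps\Delta}v-v$ shows that
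  $a(\e^{\eps\Delta}\hat W_\infty,v)\to a(\hat W_m,v)$ in mean square.
  Next, $(1-\Delta)v$ is a finite signed measure and $(1-\Delta)^{s-1}$
  is convolution with a probability measure, so $a(\cdot,v)$ is
  continuous in the supremum norm.  On $\{\tau=\infty\}$ it follows that
  $a(\e^{\eps\Delta}Y_\infty,v)\to\lim_ja(Y_j,v)$.  The two limits add up
  to $\lim_ja(W_j,v)=a(W_n,v)$.  Letting $m\to\infty$ we find
  $\Pi_n\e^{\eps\Delta}W_\infty\to W_n$ in $\Q$-probability.
\end{proof}

For $s=1$ the measure $\mu$ is therefore the continuum limit of the
lattice measures, that is, the $\Phi^4_3$ measure.  By
\citet[theorem~2.2]{HS}, the lattice measures converge weakly along
dyadic meshes to the stationary distribution of the renormalised
equation, so $\mu$ is this stationary distribution.  (Piecewise constant
and piecewise linear extension give the same limit, since each Fourier
coefficient changes by a factor tending to~$1$.)  This identification is
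not used in the proofs.

\section{Main Result}\label{S:result}

We can now compare $\mu$ with~$\mu_n$.  The leading error is described by
the explicit polynomial
\begin{equation*}
  X_n=[T_{n,\infty}]_n
\end{equation*}
on $E_n$, where $T_{n,\infty}$ is given by \eqref{E:T} with Lebesgue
measure.  It depends neither on $\lambda$ nor on~$r$.

\begin{theorem}\label{T:main}
  Let $9/10<s\le1$, $\lambda>0$ and $r\in\R$.  Let $\mu_n$ be the
  stationary distribution of the finite element scheme \eqref{E:FE}, let
  $\mu$ be as in proposition~\ref{P:limit}, and put
  \begin{equation*}
    d_n=\bigl\|\mu\circ\Pi_n^{-1}-\mu_n\bigr\|_\TV,\qquad \alpha=8s-\tfrac{15}2 .
  \end{equation*}
  \begin{enumerate}
  \item If $s>15/16$, then $ch_n^\alpha\le d_n\le Ch_n^\alpha$ for all
    large $n$.  More precisely, for every $\eps>0$,
    \begin{equation*}
      d_n=\lambda^2\,\E_{\nu_n}|X_n|+O(h_n^{2\alpha-\eps}).
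    \end{equation*}
  \item If $s=15/16$, then $\liminf_{n\to\infty}d_n>0$.
  \item If $s<15/16$, then $d_n\to2$.
  \end{enumerate}
\end{theorem}

The proof needs two facts about Gaussian polynomials.  The first is the
inequality of \citet[theorem~8]{CW}: a non-zero polynomial $X$ of degree
at most $6$ in a Gaussian vector of any dimension satisfies
\begin{equation}\label{E:CW}
  \P\bigl(|X|\le\eps\|X\|_2\bigr)\le C\eps^{1/6}
\end{equation}
with an absolute constant.  In particular, $\E|X|\ge c\|X\|_2$.

The second is a lower bound.  If $P$ is homogeneous of degree $p$ on
$E_n$ and every $\psi_i^p$ has coefficient $b$ in $P$, then
\begin{equation}\label{E:diagonal}
  \|[P]_n\|_{L^2(\nu_n)}\ge c\,|b|\,h_n^{-3/2}.
\end{equation}
Indeed, the square of the left-hand side is
$p!\,\la f,\Sigma^{\otimes p}f\ra$, where $f$ is the symmetric
coefficient tensor of $P$ and $\Sigma=(h_n^{-2\gamma}A^{(n)})^{-1}$ is
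the covariance matrix of $\psi$.  By lemma~\ref{L:kernels} we have
$\Sigma\ge c$.

\begin{lemma}\label{L:variance}
  For large $n$ we have
  $ch_n^\alpha\le\|X_n\|_{L^2(\nu_n)}\le Ch_n^\alpha$.
\end{lemma}

\begin{proof}
  Write $h=h_n$, $g=g_n$ and $\rho=\rho_n$.  After Wick ordering, the
  three terms of \eqref{E:T} are orthogonal.  By lemma~\ref{L:kernels} we
  have $|C_n|\le Ch^{-2\gamma}\rho$ and, with $z=x-y$,
  \begin{equation}\label{E:Gp}
    |G^p-C_n^p|\le
    \begin{cases}
      Ch^{-2p\gamma}\rho(z)^{2+p}&\text{if }|z|\ge h,\\
      C|z|^{-2p\gamma}&\text{if }|z|<h .
    \end{cases}
  \end{equation}

  For the terms of degree $6$ and $4$ we have $p=1,2$, and the
  singularity in \eqref{E:Gp} is integrable.  Apply Wick's formula and
  integrate over grid cubes.  The variances are then bounded by
  $Ch^{12-16\gamma}=Cg^4$ times sums over $x,y,x',y'\in I_n$ of
  \begin{equation*}
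    (\rho_{xy}\rho_{x'y'})^{2+p}(\rho_{xx'}\rho_{yy'})^{b}
    (\rho_{xy'}\rho_{yx'})^{4-p-b},\qquad 0\le b\le4-p,
  \end{equation*}
  where $\rho_{xy}=\rho(x-y)$.  Each such product is at most a sum of
  products of $\rho^4$ along spanning trees of the four points.  For
  $p=2$ this follows from the inequality between geometric and arithmetic
  means, applied to the last four factors.  For $p=1$ we may assume
  $b\in\{2,3\}$ by symmetry, and the product is the geometric mean of
  four tree products.  If $b=3$, the trees are the four paths in the
  cycle $x,y,y',x'$.  If $b=2$, they are
  \begin{equation*}
    \{xy,x'y',xy'\},\quad\{xy,x'y',yx'\},\quad
    \{xx',yy',xy\},\quad\{xx',yy',x'y'\}.
  \end{equation*}
  Since $\rho^4$ is summable, both variances are at most
  $Cg^4h^{-3}=Ch^{2\alpha}$.

  For the term of degree $2$ fix~$z$.  The covariance operator of
  $u(\cdot+z)-u$ has trace at most $Ch^{-2\gamma}$.  Its norm is at most
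  $C|z|^{2s}$, because $C_n\le G$ as operators.  So its Hilbert--Schmidt
  norm is at most $C|z|^sh^{-\gamma}$.  By Minkowski's inequality,
  \eqref{E:Gp} and $6\gamma-s<3$, the $L^2$-norm of this term is at most
  \begin{equation*}
    Ch^{-\gamma}\int\sup_x|G^3-C_n^3|(x,x+z)\,|z|^s\,dz
    \le Ch^{3-7\gamma+s}=Ch^\alpha .
  \end{equation*}

  For the lower bound we apply \eqref{E:diagonal} to the term of
  degree~$6$.  The coefficient of $\psi_i^6$ is $\frac12h^{-6\gamma}J$
  where, with $f=\phi_0^3$,
  \begin{equation*}
    J=\la f,(G-C_n)f\ra=\min_{v\in E_n}a(Gf-v,Gf-v).
  \end{equation*}
  It suffices to show $J\ge ch^{3+2s}$, since the coefficient is then at
  least~$cg^2$.  Let $F$ be the Fourier transform of $\phi^3$ and let
  $\tilde\omega(\xi)=(h^2+|\xi|^2)^s$.  For $v\in E_n$ there is a
  $2\pi\Z^3$-periodic function $\tilde v$ with
  \begin{equation*}
    a(Gf-v,Gf-v)=h^{6+2s}\sum_{\xi\in2\pi h\Z^3}\tilde\omega(\xi)
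      \Bigl|\frac{F(\xi)}{\tilde\omega(\xi)}-\tilde v(\xi)\hat\phi(\xi)\Bigr|^2 .
  \end{equation*}
  The function $\sum_{i\in\Z^3}\phi(\cdot-i)^3$ is not constant, so
  $F(l)\ne0$ for some $l\in2\pi\Z^3$ with a non-zero component~$l_a$.
  Choose a small $\xi^*\ne0$ with $\xi^*_a=0$.  Then
  $F(\xi^*+l)\ne0$ and $\hat\phi(\xi^*)\ne0$, while $\hat\phi(\xi^*+l)=0$
  by \eqref{E:hat}.  Hence the restrictions of $F/\tilde\omega$ and
  $\hat\phi$ to the pair $\{\xi,\xi+l\}$ are linearly independent,
  uniformly for $\xi$ in a small ball around $\xi^*$ and $h\in[0,1]$.
  Each such pair contributes at least $c$ to the sum, whatever the value
  of $\tilde v(\xi)$.  For large $n$ there are at least $ch^{-3}$ pairs,
  and the bound on $J$ follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:main}]
  Write $h=h_n$.  Fix a small $\delta>0$, put $m=\lceil\delta n\rceil$,
  and choose $K$ so large that $\delta L\ge1$.  We write $x\lessapprox y$
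  if $x\le Ch^{-C_0\delta}y$, where $C$ may depend on $\delta$ but $C_0$
  is an absolute constant.  This notation absorbs all powers of $n$, and
  powers of $h_m^{-1}$ which do not depend on~$K$.

  We compare the flows with horizons $\infty$ and $n$, both for Lebesgue
  measure.  By proposition~\ref{P:limit} and lemma~\ref{L:large},
  $d_n=\|\eta_n^\infty-\eta_n^n\|_\TV+O(h)$.  The first term is the
  distance between $\Q_n^\infty$ and $\Q_n^n$ on $\CF_n$, since both
  densities are functions of~$W_n$.  By proposition~\ref{P:step} we can
  replace these measures by $\Q_m^\infty$ and $\Q_m^n$, at a cost of
  $O(h_m^L)=O(h)$.  From now on we work under $\Q_m^n$, with $\hat W$,
  $Y$ and $\tau$ as in section~\ref{S:limit}.  Dividing the two densities
  \eqref{E:Q} gives
  \begin{equation}\label{E:dn}
    d_n=\E\bigl|Z\,\CE(-\CM)_n-1\bigr|+O(h),
  \end{equation}
  where $Z=(d\eta_m^\infty/d\eta_m^n)(W_m)$ and
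  \begin{equation*}
    \CM_t=\int_m^t1_{\Lambda_{\lceil t'\rceil}}(W_{t'})\,
      \nabla D_{t'}(W_{t'})\cdot d\hat W_{t'},\qquad D_t=U_t^\infty-U_t^n .
  \end{equation*}
  On $\Lambda_m$, lemma~\ref{L:flow} gives
  $|D_m|\le Cn^Ch_m^{-3}b_m^2(h/h_m)^\theta$.  So
  $|Z-1|\lessapprox h^\theta$.

  By \eqref{E:diff2}, $D_t$ has no term of first order, and its term of
  second order is $D'_t=-\lambda^2[T_{n,\infty}]_t$.  By It\^o's formula,
  \begin{equation*}
    \CM'_t=D'_t(\hat W_t)-D'_m(\hat W_m)
    =\int_m^t\nabla D'_{t'}(\hat W_{t'})\cdot d\hat W_{t'} .
  \end{equation*}
  Let $m<t<\tau\wedge n$ and $j=\lceil t\rceil$.  By
  lemma~\ref{L:forward}, the coordinates $\psi_i$ of $W_t$ and of
  $\hat W_t$ are bounded by $y=j+3\beta_m$, where $y\lessapprox1$ and
  $g_jy^2\le1$.  They differ by at most
  $h_j^\gamma\|Y_t\|_\infty\lessapprox h_j^\gamma$.  By
  lemma~\ref{L:flow}, the term of order $q$ in $\d_iD_t(W_t)$ is at most
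  $Cn^Cg_j^qy^{2q+1}(h/h_j)^\theta$, and for $q\ge3$ we have
  $g_j^qy^{2q+1}\le g_j^3y^7$.  Since $g_j\le h_j^\gamma$, we obtain
  \begin{align*}
    |\d_iD_t(W_t)|&\lessapprox g_j^2(h/h_j)^\theta,\\
    |\d_iD_t(W_t)-\d_iD'_t(\hat W_t)|&\lessapprox g_j^2h_j^\gamma(h/h_j)^\theta .
  \end{align*}
  An integrand whose components are bounded by $x$ produces quadratic
  variation at most $Cjh_j^{-3}x^2$ on $[j-1,j]$.  Using
  $g_j^4h_j^{-3}=h_j^{2\alpha}$ and \eqref{E:exponents} we find
  \begin{equation}\label{E:QV}
  \begin{split}
    \la\CM\ra_{\tau\wedge n}
      &\lessapprox\sum_{j\le n}h_j^{2\alpha}(h/h_j)^{2\theta}\lessapprox h^{2\alpha},\\
    \la\CM-\CM'\ra_{\tau\wedge n}
      &\lessapprox\sum_{j\le n}h_j^{2\alpha+2\gamma}(h/h_j)^{2\theta}\lessapprox h^{2\theta}.
  \end{split}
  \end{equation}
  Furthermore $\|D'_m(\hat W_m)\|_2\le Ch_m^{-3}|D'_m|_m\lessapprox
  h^\theta$, and $D'_n=-\lambda^2X_n$.  Hence
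  \begin{equation}\label{E:leading}
    \bigl\|\bigl(\CM_n+\lambda^2X_n(\hat W_n)\bigr)1_{\{\tau=\infty\}}\bigr\|_2
    \lessapprox h^\theta ,
  \end{equation}
  where $\hat W_n\sim\nu_n$, and where $\{\tau<\infty\}$ has probability
  $O(h^p)$ for every~$p$.

  \emph{The case $\alpha>0$.}  A non-negative variable $\CE$ with mean
  $1$ satisfies $\E|\CE-1|=2\E(1-\CE)_+$, and the last integrand is
  bounded.  So in \eqref{E:dn} we can drop $Z$ and then stop $\CM$ at
  $\tau$, with a total error $\lessapprox h^\theta$.  For the stopped
  martingale, \eqref{E:QV} gives a deterministic bound
  $\la\CM\ra\le v^2$ with $v^2\lessapprox h^{2\alpha}$.  We have
  $\CE(-\CM)-1+\CM=-\int(\CE(-\CM)-1)\,d\CM$, and by Doob's inequality
  the second moment of this integral is at most $4v^2(\e^{v^2}-1)$.
  Therefore, for small $\delta$,
  \begin{equation*}
    \bigl|d_n-\E|\CM_{\tau\wedge n}|\bigr|\lessapprox h^{2\alpha}+h^\theta .
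  \end{equation*}
  Now use \eqref{E:leading}, together with the Cauchy--Schwarz inequality
  on $\{\tau<\infty\}$.  Since $2\alpha\le\theta$, we get
  $\bigl|d_n-\lambda^2\E_{\nu_n}|X_n|\bigr|\lessapprox h^{2\alpha}$.  As
  $\delta$ is arbitrary, this is the asserted expansion.  The two-sided
  bound follows from \eqref{E:CW} and lemma~\ref{L:variance}.

  For the other two cases we use
  \begin{equation}\label{E:Hellinger}
    \E\bigl(\CE(-\CM)_n^{1/2}\,\e^{\la\CM\ra_n/8}\bigr)=\E\,\CE(-\CM/2)_n=1
  \end{equation}
  and the bound, obtained by stopping,
  \begin{equation}\label{E:Lenglart}
    \Q_m^n\bigl(|\CM_n|>x,\ \la\CM\ra_n\le x'\bigr)\le x'/x^2 .
  \end{equation}

  \emph{The case $\alpha=0$.}  Suppose that $d_n\to0$ along a
  subsequence.  Then $\CE(-\CM)_n\to1$ in $L^1$, and \eqref{E:Hellinger}
  gives $\E\,\e^{(\la\CM\ra_n\wedge1)/8}\le1+o(1)$.  So
  $\la\CM\ra_n\to0$ in probability.  By \eqref{E:Lenglart} and
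  \eqref{E:leading}, $X_n(\hat W_n)\to0$ in probability, which
  contradicts \eqref{E:CW} and lemma~\ref{L:variance}.

  \emph{The case $\alpha<0$.}  By \eqref{E:CW}, lemma~\ref{L:variance}
  and \eqref{E:leading}, $|\CM_n|\to\infty$ in probability.  By
  \eqref{E:Lenglart} the same holds for $\la\CM\ra_n$, and then
  \eqref{E:Hellinger} shows that $\CE(-\CM)_n\to0$ in probability.  Since
  $\E Z=1$, also $Z\,\CE(-\CM)_n\to0$ in probability.  Thus
  $d_n=2\E(1-Z\,\CE(-\CM)_n)_++O(h)\to2$.
\end{proof}

In one dimension, \citet{Voss} also obtains an approximation of $\mu$
itself, by adding independent Brownian bridges to a sample of~$\mu_n$.
Adding the missing Gaussian scales cannot work for the $\Phi^4_3$
measure, because the result would have a density with respect to the free
field.  It is enough, however, to add these scales with a drift.

\begin{definition}
  Let $W_n\sim\mu_n$, and let $W$ evolve for $t\ge n$ as under
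  $\Q_n^\infty$, that is, with the drift \eqref{E:drift}.  We denote by
  $\hat\mu_n$ the distribution of $\lim_jW_j$ in $H^{-1}$, where the
  limit is set to $0$ if it does not exist.
\end{definition}

\begin{corollary}\label{C:lift}
  If $s>15/16$, then $\|\mu-\hat\mu_n\|_\TV=O(h_n^\alpha)$.
\end{corollary}

\begin{proof}
  A common transition kernel does not increase total variation distance.
  Hence
  \begin{equation*}
    \|\mu-\hat\mu_n\|_\TV
    \le\|\Q-\Q_n^\infty\|_\TV+\|\eta_n^\infty-\mu_n\|_\TV
    \le d_n+Ch_n^L,
  \end{equation*}
  and $L\ge1>\alpha$.
\end{proof}

\section{Examples}\label{S:examples}

We close with the two schemes for the $\Phi^4_3$ equation, where $s=1$.

The first example is the finite element scheme \eqref{E:FE}.  Here
$A^{(n)}=M-h_n^3\Delta_{h_n}$, where $\Delta_{h_n}$ is the seven-point
Laplacian, and the non-linear term is
\begin{equation*}
  \nabla V_n(u)_i=\la\phi_i,\lambda u^3+r_nu\ra .
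\end{equation*}
The counterterm $r_n$ is periodic with respect to the grid, so it has to
be computed on one cube only, and each component of $\nabla V_n$ involves
only neighbouring nodes.  Theorem~\ref{T:main} gives
\begin{equation*}
  \|\mu\circ\Pi_n^{-1}-\mu_n\|_\TV=\lambda^2c_nh_n^{1/2}+O(h_n^{1-\eps}),
\end{equation*}
where $c_n=h_n^{-1/2}\E_{\nu_n}|X_n|$ is independent of $\lambda$ and $r$
and, for large $n$, is bounded away from $0$ and~$\infty$.

The second example is the finite difference scheme, with stationary
distribution $\mu_n^\lat$.  It has the same gradient energy as the first
scheme and, by proposition~\ref{P:limit}, the same weak limit.  However,
the quadrature leaves an error of first order in~$\lambda$.

\begin{theorem}
  For $s=1$ and all $\lambda>0$ and $r\in\R$ we have
  $\|\mu\circ\Pi_n^{-1}-\mu_n^\lat\|_\TV\to2$.
\end{theorem}

\begin{proof}
  We follow the proof of theorem~\ref{T:main}, now using $\sigma_n$ for
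  the flow with horizon~$n$.  Formula \eqref{E:dn} holds as before, and
  $\E Z=1$.  This time let $D'_t$ be the term of first order in $D_t$,
  \begin{equation*}
    D'_t=\frac\lambda4\Bigl[\int u^4\,(dx-d\sigma_n)\Bigr]_t .
  \end{equation*}
  Before time $\tau$, statement~1 of lemma~\ref{L:flow} and
  lemma~\ref{L:forward} give
  \begin{equation*}
    |\d_iD_t(W_t)-\d_iD'_t(\hat W_t)|\lessapprox g_j^2+g_jh_j^\gamma\le2h_j^{3/2}.
  \end{equation*}
  Hence $\la\CM-\CM'\ra_{\tau\wedge n}\lessapprox1$.  Also
  $\|D'_m(\hat W_m)\|_2\lessapprox1$, so that
  \begin{equation*}
    \bigl\|\bigl(\CM_n-D'_n(\hat W_n)\bigr)1_{\{\tau=\infty\}}\bigr\|_2\lessapprox1 .
  \end{equation*}
  The coefficient of $\psi_i^4$ in $D'_n$ is
  $\frac\lambda4h\,(\int\phi^4-1)$, and $\int\phi^4<\int\phi=1$.  By
  \eqref{E:diagonal}, $\|D'_n(\hat W_n)\|_2\ge ch^{-1/2}$.  For small
  $\delta$, inequality \eqref{E:CW} now shows that $|\CM_n|\to\infty$ in
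  probability.  We conclude as in the case $\alpha<0$ of
  theorem~\ref{T:main}.
\end{proof}

\end{document}
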